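\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\e}{\varepsilon}
\newcommand{\z}{\mathbf z}
\newcommand{\y}{\mathbf y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\dist}{dist}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newenvironment{proof}[1][Proof]{\par\noindent\underline{\sf #1}\quad}{\hfill{\em q.e.d.}\par\medskip}

\begin{document}

\title{Positive bound states for critical Schr\"odinger--Poisson systems with potentials of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

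{\small\noindent{\sc Abstract.} --
We prove that the system
\[
-\Delta u+V(x)u+K(x)\phi u=u^5,\qquad -\Delta\phi=K(x)u^2\qquad\text{in }\R^3
\]
has a positive solution of finite energy for all nonnegative $V\in L^{3/2}(\R^3)$ and $K\in L^2(\R^3)$. This removes the smallness assumption from the theorem of Cerami and Molle on vanishing potentials and, for $K=0$, from the theorem of Benci and Cerami in dimension three. No further regularity, decay or symmetry is required.}

\section{Introduction}

We look for positive solutions of
\[
\left\{\begin{array}{l}
-\Delta u+V(x)u+K(x)\phi u=u^5\\[1mm]
-\Delta\phi=K(x)u^2,\qquad x\in\R^3.
\end{array}\right.\tag{$SP$}
\]
Systems of this kind describe standing waves of a charged field which interacts with its own electrostatic potential \cite{BF}. The power $u^5$ is critical, so compactness can be lost through both translations and dilations. Our only assumptions are
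\begin{gather}
V\ge0,\qquad V\in L^{3/2}(\R^3),\tag{$H_V$}\\
K\ge0,\qquad K\in L^{2}(\R^3).\tag{$H_K$}
\end{gather}
Unless both potentials vanish, the infimum of the energy on the Nehari manifold is not attained, and solutions must be sought at higher levels.

For $K=0$ the system reduces to
\[
-\Delta u+V(x)u=u^5\qquad\text{in }\R^3.\tag{$SE$}
\]
Benci and Cerami \cite{BeC} solved this equation, and its analogue in $\R^N$, when $|V|_{N/2}$ is small. Cerami and Molle \cite[Theorem 1.1]{CM} solved $(SP)$ when $V$ and $K\not\equiv0$ also tend to zero at infinity and
\begin{equation}\label{small}
\Big(1+\frac{|V|_{3/2}}S+\frac{|K|_2^2}{S^{3/2}}\Big)^3\Big(1+\frac3{4S}|V|_{3/2}\Big)<2,
\end{equation}
where $S$ is the Sobolev constant. Such a bound keeps a min-max level below the energy of two bubbles. The same approach has been used for Choquard and Hartree problems \cite{AFM,GLMY}.

For large potentials, the existence results known to us concern the local equation and need more of $V$. Solutions were constructed in \cite{CWY,PWY} for symmetric potentials in dimension $N\ge5$. Bahri and Brezis \cite{BB}, by the method of Bahri and Coron \cite{BC88}, solved the critical equation for coercive operators with bounded potential on closed manifolds of dimension $3$, $4$ or $5$. Chen and Ma \cite{ChM} recently treated smooth potentials in all dimensions. Through stereographic projection, these two results apply to $(SE)$ only when $V(x)\le C(1+|x|^2)^{-2}$.

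Our main result is the following.

\begin{teo}\label{T1}
Let $(H_V)$ and $(H_K)$ hold. Then $(SP)$ has a weak solution $(u,\phi)\in\mathcal D^{1,2}(\R^3)\times\mathcal D^{1,2}(\R^3)$ with $u>0$ almost everywhere.
\end{teo}

We state the case $K=0$ separately, since it appears to be new as well.

\begin{teo}\label{T2}
Let $(H_V)$ hold. Then $(SE)$ has a positive solution in $\mathcal D^{1,2}(\R^3)$. Equivalently, $-\Delta u+(\frac34+V)u=u^5$ has a positive solution in $H^1(S^3)$ for every nonnegative $V\in L^{3/2}(S^3)$.
\end{teo}

The space $L^{3/2}$ cannot be replaced by weak $L^{3/2}$, nor by $L^q$ with $q>3/2$. Indeed $V=(1+|x|^2)^{-1}$ belongs to all these spaces and satisfies $2V+x\cdot\nabla V>0$, so the Pohozaev identity $\int(2V+x\cdot\nabla V)u^2=0$ excludes nonzero solutions of $(SE)$ in $\mathcal D^{1,2}$. Our proof is by contradiction and gives no explicit bound on the energy. We do not treat the second theorem of \cite{CM}, on two solutions when $V$ has a small positive limit at infinity, nor dimensions $N\ge4$.

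Let us describe the argument. Suppose that there is no solution. The scheme of Bahri and Coron produces, for every $p$, a nonzero homology class $x_p$ made of sums of $p$ bubbles. Let $F$ be the energy which the potentials add to one bubble of scale $\e$. For bounded potentials on the sphere $F=O(\e)$; for large $p$ the interaction between bubbles dominates $F$ and forces $x_p=0$. Under $(H_V)$ and $(H_K)$, $F$ tends to zero with no rate, and this comparison is lost.

We replace it by an alternative, expressed by numbers $b(Q)$ attached to the cubes of a suitable grid. If all $b(Q)$ vanish, we can choose continuously which bubbles to enlarge, at a small total cost, and we obtain $x_p=0$ for some $p$. If some $b(Q)$ is positive, $F$ is relatively large along three branches issuing from one point in the space of bubbles. Exchanging two bubbles along these branches gives a linking, and hence a solution.

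Proposition \ref{nonzero} and the use of the weights $t_iU_i/u$ in Section 3 adapt ideas of \cite{BC88,BB}. We also use three standard devices: averaging over translations of a grid, the max-flow min-cut argument on a tree behind Frostman's lemma, and the loop which exchanges two points on a tripod (see \cite{AG}).

Section 2 sets up the problem on the sphere and studies compactness. Section 3 contains the energy estimates and the choice of the grid. The theorems are proved in Section 4.

\section{Variational framework and compactness study}

Put $\kappa(x)=2/(1+|x|^2)$. We transfer $\kappa^{-1/2}u$, $\kappa^{-1/2}\phi$, $\kappa^{-2}V$ and $\kappa^{-3/2}K$ to $S^3\subset\R^4$ by stereographic projection, and keep the names $u,\phi,V,K$. The norms $|V|_{3/2}$ and $|K|_2$ do not change, and $(SP)$ becomes
\[
Lu+Vu+K\phi u=u^5,\qquad L\phi=Ku^2,\qquad L=-\Delta_{S^3}+\tfrac34 .
\]
We use the following notation.
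\begin{itemize}
\item Integrals are over $S^3$, $|\cdot|_q$ is the $L^q$ norm, and $B(y,r)=\{x\in S^3:|x-y|<r\}$.
\item $H=H^1(S^3)$ has the norm $\|u\|^2=\int uLu$, and $\|g\|_*=\sup_{\|\psi\|\le1}\int g\psi$. The norm $\|\cdot\|_*$ is monotone on nonnegative functions, and $\|g\|_*\le C|g|_{6/5}$.
\item $c,C$ are positive constants depending at most on $V$ and $K$; further dependence is shown by a subscript. We write $a\asymp b$ if $cb\le a\le Cb$.
\end{itemize}
Define on $H$ the $C^2$ functionals
\[
I_\infty(u)=\frac12\|u\|^2-\frac16\int u_+^6,\qquad P(u)=\frac12\int Vu^2+\frac14\|Ku^2\|_*^2,\qquad I=I_\infty+P.
\]
Approximating $V$ and $K$ by bounded functions and using Rellich's theorem, one sees that $u_n\rightharpoonup u$ implies $P(u_n)\to P(u)$ and $P'(u_n)\to P'(u)$ strongly.

\begin{lemma}\label{pos}
If $u\neq0$ is a critical point of $I$ and $\phi=L^{-1}(Ku^2)$, then $(u,\phi)$ solves the system and $u>0$ a.e.
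\end{lemma}
\begin{proof}
Testing with $u_-$ gives $u\ge0$, so the system is satisfied. Testing with $1/(u+\tau)$, $\tau>0$, gives $\int|\nabla\log(1+u/\tau)|^2\le\int(\frac34+V+K\phi)$. If $u$ vanished on a set of positive measure, the Poincar\'e inequality would bound $\log(1+u/\tau)$ in $L^2$ as $\tau\to0$. This forces $u=0$.
\end{proof}

Let $\B$ be the open unit ball of $\R^4$, with hyperbolic distance $d$. We write $z=(y,\e)$ for $z=(1-\e)y$, where $y\in S^3$ and $0<\e\le1$ (for $z=0$ fix any $y$). The positive solutions of $LU=U^5$ are the bubbles
\[
U_z(x)=\Big(\frac34\Big)^{1/4}\frac{(1-|z|^2)^{1/2}}{|x-z|}\asymp\frac{\sqrt\e}{\e+|x-y|},\qquad z\in\B.
\]
They have energy $E:=I_\infty(U_z)=\frac13\int U_z^6=\frac13S^{3/2}$. The interaction of two bubbles is
\[
e(z,z'):=\frac{\sqrt{\e\e'}}{\e+\e'+|y-y'|}\asymp\int U_z^5U_{z'}\asymp\exp\big(-d(z,z')/2\big).
\]
For $\z=(z_1,\dots,z_k)$ we write $z_i=(y_i,\e_i)$, $U_i=U_{z_i}$ and $e_{ij}=e(z_i,z_j)$. Set
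\[
F(z)=P(U_z).
\]
Since $U_z\rightharpoonup0$ as $|z|\to1$, $F$ extends continuously by zero to $\overline\B$. Since $U_z\le\exp(d(z,z')/2)\,U_{z'}$, we have the Harnack inequality
\begin{equation}\label{harnack}
F(z)\le\exp(2d(z,z'))\,F(z').
\end{equation}

For $k\ge1$, let $\cN_k(\rho)$ be the open set of those $u\in H$ such that $\|u-\sum_{i=1}^kU_i\|<\rho$ for some $\z$ with all $\e_i<\rho$ and all $e_{ij}<\rho$, $i\ne j$. We recall three classical facts about $I_\infty$. For (a) see \cite{S} and \cite[Chapter 3]{DHR}; for (b) see \cite[Proposition 7]{BC88} and \cite{BC91}; for (c) see \cite[Proposition 3.1]{B}.

\begin{prop}\label{known}
{\rm(a)} Let $u_n\ge0$, $u_n\rightharpoonup0$ and $I_\infty'(u_n)\to0$. Along a subsequence, $I_\infty(u_n)\to kE$ for an integer $k\ge0$. If $k\ge1$, then for every $\rho>0$ we have $u_n\in\cN_k(\rho)$ for large $n$.

{\rm(b)} If $\rho_k$ is small, each $u\in\cN_k(\rho_k)$ has a best approximation $\sum\alpha_iU_i$ among the sums of $k$ bubbles with $|\alpha_i-1|$, $\e_i$, $e_{ij}$ small. The parameters $(\alpha_i,z_i)$ are unique up to permutation and depend continuously on $u$. The remainder $v=u-\sum\alpha_iU_i$ is orthogonal to every $U_i$ and to its derivatives in $z_i$. The quantities $|\alpha_i-1|$, $\e_i$, $e_{ij}$, $\|v\|$ tend to zero with $\rho_k$, uniformly in $u$.

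{\rm(c)} This remainder satisfies $\|v\|^2-5\sum_i\int U_i^4v^2\ge c_k\|v\|^2$.
\end{prop}

By Lemma \ref{pos}, it is enough to show that the following assumption is contradictory:
\[
0\text{ is the only critical point of }I.\tag{$N$}
\]
By ``the flow'' we mean that of $\dot u=-\nabla I(u)/(1+\|\nabla I(u)\|)$, which is defined for all times. We write $I^a=\{I<a\}$.

\begin{lemma}\label{flow}
Assume $(N)$.

{\rm(a)} $\|I'\|$ is bounded away from zero on $I^{-1}[a,b]$ if $[a,b]$ contains no multiple of $E$, and on $\{|I-kE|\le E/2\}\setminus\cN_k(\rho)$ for all $k\ge1$, $\rho>0$.

{\rm(b)} For every sufficiently small $\eta>0$, depending on $k$ and $\rho_k$, a trajectory starting in $\cN_k(\rho_k/2)\cap I^{kE+\eta}$ stays in $\cN_k(\rho_k)$ as long as $I\ge kE-2\eta$.
\end{lemma}
\begin{proof}
A Palais--Smale sequence $u_n$ is bounded, because $I(u)-\frac14I'(u)[u]\ge\frac14\|u\|^2$, and $(u_n)_-\to0$. Its weak limits are critical points, so $u_n\rightharpoonup0$. Hence $P(u_n)\to0$ and $P'(u_n)\to0$, and Proposition \ref{known}(a) applies to $(u_n)_+$. This proves (a).

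Along the flow $\frac d{dt}I=-\|\nabla I\|\,\|\dot u\|$. A trajectory which goes from $\cN_k(\rho_k/2)$ to the complement of $\cN_k(\rho_k)$ travels a length at least $\rho_k/2$ outside the first set. By (a) it loses a definite amount of energy, which gives (b).
\end{proof}

\section{Basic estimates}

Assumption $(N)$ is not used in this section. For $t\in[0,2]^p$, $\z\in\B^p$ and $r>0$ put
\[
\Gamma_r(t,\z)=\sum_{i=1}^p\Big[(t_i-1)^2+\min\Big\{1,\sum_{j\ne i,\ |y_j-y_i|\le r}t_je_{ij}\Big\}\Big].
\]
The function $q(a,s)=a(s/2-s^5/6)$ satisfies
\begin{equation}\label{q}
q(a,s)\le\tfrac13-c\big[(a-1)^2+\min\{1,s-a\}\big]\qquad(0\le a\le2,\ s\ge a).
\end{equation}
Indeed, for $s>0$ we have $\frac13-q=\frac13(1-\frac as)+\frac a{6s}(s^2-1)^2(s^2+2)$. This is at least $\frac16$ if $s\ge2a$. Otherwise $s\le4$, and it is at least $c(s-a)+c(s-1)^2$.

\begin{lemma}\label{upper}
Let $t\in[0,2]^p$ and $u=\sum t_iU_i$. Then $I_\infty(u)\le pE-c\,\Gamma_2(t,\z)$ and $P(u)\le C_p\sum F(z_i)$. Moreover $I_\infty(u)\le(p-1)E$ if some $t_i$ vanishes, and $I_\infty(u)\le(p-2)E$ if two of the $t_i$ vanish or one equals $2$.
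\end{lemma}
\begin{proof}
Since $Lu=\sum t_iU_i^5$, we have $I_\infty(u)=\sum_i\int U_i^6\,q(t_i,u/U_i)$. On $B(y_i,\e_i)$, which carries a fixed fraction of $\int U_i^6$, we have $U_j/U_i\ge ce_{ij}$. So \eqref{q} gives the first bound. The $i$-th integral is at most $E$, it vanishes if $t_i=0$, and it is less than $-E$ if $t_i=2$. The bound on $P$ follows from $u^2\le C_p\sum U_i^2$.
\end{proof}

For $k\in\{1,2\}$ and $\z\in\B^k$, write $e(\z)=e_{12}$ if $k=2$ and $e(\z)=0$ if $k=1$.

\begin{lemma}\label{lower}
Let $k\in\{1,2\}$ and let $\rho_k$ be small. If $u\in\cN_k(\rho_k)$ has parameters $(\alpha,\z)$ with all $\alpha_i=1$, then
\[
I(u)\ge kE+c\max_iF(z_i)-Ce(\z).
\]
\end{lemma}
\begin{proof}
Write $u=U+v$ with $U=\sum U_i$. By H\"older's inequality, $\int U_1^aU_2^{6-a}\le Ce_{12}$ for $1\le a\le5$. Hence $I_\infty(U)\ge kE-Ce(\z)$ and $\|I_\infty'(U)\|^2\le Ce(\z)$. Taylor's formula and Proposition \ref{known}(c) give
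\[
I_\infty(u)\ge kE-Ce(\z)+c\|v\|^2.
\]
From $U_i^2\le2u^2+2v^2$ we get $F(z_i)\le8P(u)+8P(v)\le8P(u)+C\|v\|^2$. The claim follows.
\end{proof}

We also need an upper bound which is uniform in the number of bubbles. For this we use the modified bubbles $U_z^\Lambda=(L+\Lambda)^{-1}U_z^5$.

\begin{prop}\label{uniform}
There is $c_0>0$ with the following property. For every $\delta>0$ there are $\Lambda,A\ge1$ such that, for all $p$, all $t\in[0,2]^p$ and all $\z\in\B^p$ with $A\sum\e_i\le1$,
\[
I\Big(\sum_it_iU^\Lambda_{z_i}\Big)\le pE+\delta+A\sum_i\big(\e_i+F(z_i)\big)-c_0\Gamma_{1/A}(t,\z).
\]
\end{prop}
\begin{proof}
We fix $\Lambda$ at the end, and $A$ is taken large in terms of $\Lambda$. Write $\tilde U_i=U^\Lambda_{z_i}$, $u=\sum t_i\tilde U_i$ and $W_i=U_i^5/\tilde U_i$. We may assume $u\ne0$. The Green function of $L+\Lambda$ lies between $c_\Lambda|x-y|^{-1}$ and that of $L$. Therefore
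\begin{equation}\label{tilde}
c_\Lambda U_i\le\tilde U_i\le U_i,\qquad U_i-\tilde U_i=\Lambda(L+\Lambda)^{-1}U_i\le C\Lambda|U_i|_2\le C\Lambda\sqrt{\e_i}.
\end{equation}
As $\int U_i^4\le C\e_i$ and $\int U_i^5\le C\sqrt{\e_i}$, it follows that
\[
U_i^4\le W_i\le C_\Lambda U_i^4,\qquad\int W_i\le C_\Lambda\e_i,\qquad\tfrac13\int W_i^{3/2}\le E+C_\Lambda\e_i.
\]
We have $(L+\Lambda)u=Wu$, where $W=\sum_i(t_i\tilde U_i/u)W_i\le\max_iW_i$. We bound $J:=I_\infty(u)+\frac\Lambda2|u|_2^2$ in two ways.

First, put $a_i=t_i\tilde U_iW_i^{-1/4}\in[0,2]$ and $s_i=uW_i^{-1/4}\ge a_i$. Then $J=\sum_i\int W_i^{3/2}q(a_i,s_i)$. On $B(y_i,\e_i)$, \eqref{tilde} gives $|a_i-t_i|\le C_\Lambda\e_i$, $W_i\le2U_i^4$, and $\tilde U_j\ge U_j/2$ whenever $|y_j-y_i|\le1/A$. As in Lemma \ref{upper} we obtain
\begin{equation}\label{J1}
J\le pE+C_\Lambda\sum\e_i-c\,\Gamma_{1/A}(t,\z),
\end{equation}
with $c$ independent of $\Lambda$.

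Second, put $Z=|u^2-\sqrt W|_3$. Then
\begin{equation}\label{J2}
J=\frac13\int W^{3/2}-\frac16\int(u^2-\sqrt W)^2(u^2+2\sqrt W)\le pE+C_\Lambda\sum\e_i-\frac16Z^3.
\end{equation}

It remains to estimate $P(u)$. Since $u>0$ solves $(L+\Lambda)u=Wu$, we have $\int W\psi^2\le\|\psi\|^2+\Lambda|\psi|_2^2$ for all $\psi\in H$. Split $\psi=\psi'+\psi''$, where $\psi'$ is the projection on the eigenfunctions of $L$ with eigenvalue at most $\Lambda$. Then $\int W\psi''^2\le2\|\psi\|^2$, while
$\int W\psi'^2\le|\psi'|_\infty^2\int W\le C_\Lambda\|\psi\|^2\sum\e_i\le\|\psi\|^2$. Thus
\[
\int W\psi^2\le6\|\psi\|^2\qquad(\psi\in H).
\]
Given $\eta\in(0,1)$, choose $N\ge1$ with $|(V-N)_+|_{3/2}\le\eta$ and $|(K-N)_+|_2\le\eta$. From $u^2\le\sqrt W+|u^2-\sqrt W|$, H\"older's inequality and the last display, we get
\begin{gather*}
|u|_2^2+|u|_3^2\le C(1+Z),\qquad\|Ku^2\|_*\le CN|u|_2|u|_3+C\eta(1+Z),\\
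\int Vu^2\le N|u|_2^2+\eta Z+C_\Lambda\sum F(z_i).
\end{gather*}
Consequently
\[
P(u)\le CN^2(1+Z)|u|_2^2+C\eta(1+Z^2)+C_\Lambda\sum F(z_i).
\]
Fix $\eta$ so that the second term is at most $\delta+Z^3/24$ for all $Z\ge0$. If $CN^2(1+Z)\le\Lambda/2$, the first term is at most $\frac\Lambda2|u|_2^2$. In the opposite case it is at most $C'N^2(1+Z)^2\le Z^3/24$, provided $\Lambda$ is large in terms of $N$. We now insert these bounds, and the average of \eqref{J1} and \eqref{J2}, in $I(u)=J-\frac\Lambda2|u|_2^2+P(u)$.
\end{proof}

Next we choose a grid on whose walls $F$ decays at a definite rate. Fix $M=4^{1600}$; the size of $M$ matters only in Proposition \ref{bzero}. Given $a\in[0,1]^4$, a \emph{cube of generation} $n\ge1$ is a closed cube
\[
Q=a+M^{-n}(j+[0,1]^4),\qquad j\in\mathbb Z^4,
\]
which meets $S^3$. We write $n(Q)=n$ and $\ell(Q)=M^{-n}$, and $\mathring Q$, $\partial Q$ for its interior and boundary in $\R^4$. Its \emph{children} are the cubes of generation $n+1$ that it contains. Points called $y$ always lie on $S^3$. Put
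\[
F_Q=\min_{y\in Q}F(y,\ell(Q)),\qquad f(Q)=\sup\{F(y,\e):y\in Q,\ 0<\e\le\ell(Q)\}.
\]
By \eqref{harnack}, $F(y,\ell(Q))\le CF_Q$ for all $y\in Q$. Also $f(Q)\to0$ uniformly as $n(Q)\to\infty$.

\begin{lemma}\label{walls}
There are $a\in[0,1]^4$ and numbers $w(Q)\ge0$ with $\sum_Qw(Q)<\infty$, the sum being over all generations, such that the following holds. If $w=w(Q)\le1$, $y\in\partial Q$ and $0<t\le1$, then
\begin{align}
F(y,t\ell(Q))&\le C\big(tF_Q+(wt)^{5/8}\big),\label{wall1}\\
F(y,t\ell(Q))&\le C\big(F_Q+(wF_Q)^{5/13}+(w^2F_Q)^{15/47}\big).\label{wall2}
\end{align}
\end{lemma}
\begin{proof}
Let $\Omega=V+K^{4/3}\in L^{3/2}$, let $\Omega^*$ be its Hardy--Littlewood maximal function, and set $g(y,r)=r^{-1}\int_{B(y,r)}\Omega$. Then $g(y,r)\le C\min\{1,r^2\Omega^*(x)\}$ for $x\in B(y,r)$. Let $Y_j$ be a maximal $M^{-j}$-separated subset of $S^3$, and put $g_j(x)=g(x,2M^{-j})^{31/20}$. Since $31/20>3/2$,
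\begin{equation}\label{sumg}
\sum_j\sum_{x\in Y_j}g_j(x)\le C\int\sum_jM^{3j}\min\{1,M^{-2j}\Omega^*\}^{31/20}\le C\int(\Omega^*)^{3/2}<\infty.
\end{equation}
Define
\[
w(Q)=\sup\{t^{-1}g(y,t\ell(Q))^{8/5}:y\in\partial Q,\ 0<t\le1\},
\]
with $\sup\emptyset=0$. If $M^{-j-1}<t\ell(Q)\le M^{-j}$, the ball $B(y,t\ell(Q))$ lies in $B(x,2M^{-j})$ for some $x\in Y_j$ with $|x-y|\le M^{-j}$. Hence, for $n(Q)=n$,
\[
w(Q)^{31/32}\le C\sum_{j\ge n}M^{\frac{31}{32}(j-n)}\sum_{x\in Y_j,\ \dist(x,\partial Q)\le M^{-j}}g_j(x).
\]
For fixed $x$ and $j\ge n$, the number of cubes of generation $n$ with $\dist(x,\partial Q)\le M^{-j}$ has average at most $CM^{n-j}$ over $a\in[0,1]^4$. By \eqref{sumg}, $\sum_Qw(Q)^{31/32}$ is finite for almost every $a$. Fix such an $a$; then $\sum_Qw(Q)<\infty$.

Let $y\in\partial Q$, $\ell=\ell(Q)$ and $\e=t\ell$. We have the pointwise bounds
\[
U_{(y,\e)}^2\le\frac Ct\,U_{(y,\ell)}^2,\qquad
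U_{(y,\e)}^2\le Ct\,U_{(y,\ell)}^2+\frac C\e\sum_{j\ge0,\ 2^j\e\le\ell}4^{-j}\,1_{B(y,2^j\e)}.
\]
Moreover $g(y,2^j\e)\le(2^jwt)^{5/8}$ and, by H\"older's inequality, $|K1_{B(y,r)}|_{6/5}\le Cr\,g(y,r)^{3/4}$. Therefore
\begin{align*}
\int VU_{(y,\e)}^2&\le C\min\{t^{-1}F_Q,\ tF_Q+(wt)^{5/8}\},\\
\|KU_{(y,\e)}^2\|_*^2&\le C\min\{t^{-2}F_Q,\ t^2F_Q+(wt)^{15/16}\}.
\end{align*}
This gives \eqref{wall1}. Taking weighted geometric means,
\[
\min\{t^{-1}F_Q,(wt)^{5/8}\}\le(wF_Q)^{5/13},\qquad\min\{t^{-2}F_Q,(wt)^{15/16}\}\le(w^2F_Q)^{15/47},
\]
and \eqref{wall2} follows.
\end{proof}

We fix this grid, and consider only generations so large that $w(Q)\le1$.

\section{Proof of the theorems}

Throughout this section we assume $(N)$. Homology has rational coefficients.

Let $\cA_k=I^{(k+1/2)E}$. On the oriented $4k$-manifold $X_k=([0,2]\times S^3)^k$ consider the map
\[
\Xi_k(t,\y)=\sum_{i=1}^kt_iU_{(y_i,\e)}.
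\]
By Lemma \ref{upper}, for small $\e$ it sends $(X_k,\partial X_k)$ to $(\cA_k,\cA_{k-1})$. It thus defines a class
\[
x_k=(\Xi_k)_*[X_k]\in H_{4k}(\cA_k,\cA_{k-1}),
\]
which does not depend on the small number $\e$. For $k=0$ this is the class of the point $0$.

\begin{prop}\label{nonzero}
$x_k\ne0$ for every $k\ge0$.
\end{prop}
\begin{proof}
By the Sobolev inequality, $I\ge0$ for $\|u\|^2\le3E$ and $I\ge E$ for $\|u\|^2=3E$. So $0$ cannot be joined to $\cA_{-1}$ in $\cA_0$, and $x_0\ne0$. We show that $x_k=0$ implies $x_{k-1}=0$.

Fix $y_0\in S^3$. Let $X_k'=\{y_1=y_0\}\subset X_k$ and $x_k'=(\Xi_k)_*[X_k']$. We compute the boundary of $x_k'$ in $H_*(\cA_{k-1},\cA_{k-2})$. By Lemma \ref{upper}, the faces $t_j=2$ and the faces of codimension two are mapped into $\cA_{k-2}$. On a face $t_j=0$ with $j\ge2$ the map does not depend on $y_j$. It factors through a space of lower dimension, so that face contributes zero. The face $t_1=0$ remains, and $\partial x_k'=\pm x_{k-1}$. It is therefore enough to show that $x_k=0$ implies $x_k'=0$.

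Take $\eta$ as in Lemma \ref{flow}(b). Let $\cU$ be the intersection of $\{I>kE-2\eta\}$ with the forward orbit of $\cN_k(\rho_k/2)\cap I^{kE+\eta}$. This is an open subset of $\cN_k(\rho_k)$. The set $\cU\cup I^{kE-\eta}$ is forward invariant, and by Lemma \ref{flow}(a) the flow carries $\cA_k$ into it in bounded time. Likewise it carries $I^{kE-\eta}$ into $\cA_{k-1}$. With excision, we obtain
\begin{equation}\label{exc}
H_*(\cA_k,\cA_{k-1})\cong H_*(\cA_k,I^{kE-\eta})\cong H_*(\cU,\cU\cap I^{kE-\eta}).
\end{equation}

Let $\omega_i\in H^3((S^3)^k)$ be the orientation class of the $i$-th factor. The class $\sum\omega_i$ is invariant under permutations, so it comes from a rational class of the symmetric product of $S^3$. Pulling back by the unordered centres $y_i$ of Proposition \ref{known}(b), we get $\omega\in H^3(\cU)$. It acts on the groups \eqref{exc} by cap product.

If $\eta$ and then $\e$ are small, Lemma \ref{upper} shows that $I\circ\Xi_k<kE+\eta$, and that $|t_i-1|$ and $e_{ij}$ are small on $O=\{I\circ\Xi_k>kE-2\eta\}$. Hence $\Xi_k(O)\subset\cU$, and $\Xi_k^*\omega=\sum\omega_i$ on $O$. Permutations of the four-dimensional factors of $X_k$ preserve both $\Xi_k$ and the orientation. By naturality of the cap product,
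\[
\omega\cap x_k=\sum_i(\Xi_k)_*(\omega_i\cap[X_k])=\pm k\,x_k'.
\]
Thus $x_k=0$ implies $x_k'=0$.
\end{proof}

We now define the numbers $b(Q)$. Put $b_0(Q)=f(Q)$ and
\[
b_{j+1}(Q)=\min\big\{f(Q),\ \text{sum of the two largest values of $b_j$ on the children of }Q\big\},
\]
where a missing child counts as zero. The sequence $b_j(Q)$ is nonincreasing. Its limit $b(Q)$ satisfies the same relation, with $b$ on both sides.

\begin{prop}\label{kill}
If $b(Q)=0$ for all cubes of large generation, then $x_p=0$ for some $p$.
\end{prop}
\begin{proof}
\emph{Step 1: a finite family of cubes.}
Put $\gamma=1/(16M^2)$ and $\delta=\min\{c_0\gamma/6,E/8\}$, and take $\Lambda,A$ from Proposition \ref{uniform}. We shall choose, in this order, large integers $n_0,j_0,p$ and small numbers $\tau,\e$.

Call the cubes of generation $n_0$ \emph{roots}. Starting from the roots, we build a finite family $T$. A cube $Q\in T$ of generation $n_0+j$ is a \emph{leaf} if $b_{j_0-j}(Q)=f(Q)$; otherwise we add all its children to $T$. By induction, if one keeps all the roots and at most two children of each retained cube, then
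\begin{equation}\label{leafsum}
\sum_{\text{retained leaves}}f(Q)\le\sum_{\text{roots}}b_{j_0}(Q).
\end{equation}
For fixed $n_0$, the right side tends to zero as $j_0\to\infty$.

Let $\varphi(s)=\min\{1,(2s-1)_+\}$. For $Q\in T$ set
\[
\chi_Q(y)=\varphi\big(2^{-n(Q)}\tau^{-1}\dist(y,S^3\setminus\mathring Q)\big).
\]
If $Q'$ is a child of $Q$ and $\chi_{Q'}(y)>0$, then $\chi_Q(y)=1$. For each $y$, fix a chain of cubes containing $y$, from a root to a leaf. If $\chi_Q(y)<1$ somewhere on the chain, we call $y$ a \emph{wall point} and let $Q(y)$ be the first such cube. Otherwise $Q(y)$ is the leaf. Thus $\chi_Q(y)=1$ for the proper ancestors $Q$ of $Q(y)$, and $\chi_Q(y)=0$ for all other cubes $Q\ne Q(y)$. The continuous function
\[
\varrho(y)=M^{-n_0-\sum_{Q\in T}\chi_Q(y)}
\]
satisfies $\ell(Q(y))/M\le\varrho(y)\le\ell(Q(y))$.

For $\y\in(S^3)^p$, let $e^\#_{ij}$ be the interaction of $(y_i,\varrho(y_i))$ and $(y_j,\varrho(y_j))$. Then
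\begin{equation}\label{close}
e_{ij}^\#\ge4\gamma\quad\text{if $Q(y_i)$ and $Q(y_j)$ are equal or are children of one cube of $T$.}
\end{equation}
Let $\mathcal W$ be the set of wall points, and define
\[
\beta(y)=\big(1-\dist(y,\mathcal W)/\tau\big)_+,\qquad\beta_{ij}=\beta(y_i)\beta(y_j)\varphi(e^\#_{ij}/4\gamma),\qquad\zeta=1-\max_{i\ne j}\beta_{ij}.
\]
If $\beta(y)>0$, then $y$ is within $C_T\tau$ of $\partial Q(y)\cap S^3$.

\emph{Step 2: selecting a pair in a leaf.}
Let $\xi_1,\dots,\xi_p$ be independent and uniformly distributed in $(0,1)$. Say that the index $i$ \emph{belongs} to $Q$ if $\xi_i<\chi_Q(y_i)$. Select the root to which most indices belong, then its child to which most indices belong, and so on down to a leaf. Ties are broken by a fixed order of the cubes. Finally select the two smallest indices belonging to that leaf, if there are two. Let $\pi_{ij}(\y)$ be the probability that $\{i,j\}$ is selected. It is continuous in $\y$, and $\pi_{ij}>0$ implies that $Q(y_i)=Q(y_j)$ is a leaf.

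Suppose $\zeta(\y)>0$. By \eqref{close}, no two of the $y_i$ are wall points whose cubes are equal or are children of one cube of $T$. This has two consequences.

First, the number of indices belonging to no root is at most the number of roots. Also, at most two indices belong to a given non-leaf cube and to none of its children. So, if $p$ is large in terms of $T$, a pair is always selected.

Second, membership in the children of a given cube depends on at most one comparison $\xi_i<\chi_{Q'}(y_i)$ whose outcome is uncertain. The same is true of membership in a given leaf. Hence at most two children of any cube, and at most four indices in any leaf, are selected with positive probability. By \eqref{leafsum},
\begin{equation}\label{leafcost}
\sum_{i:\ \max_j\pi_{ij}>0}f(Q(y_i))\le4\sum_{\text{roots}}b_{j_0}(Q)\qquad\text{if }\zeta(\y)>0.
\end{equation}

\emph{Step 3: the new scales.}
Put $\hat a_i=\max_{j\ne i}(\beta_{ij}+\zeta\pi_{ij})$. These numbers are continuous in $\y$ and never all zero. If $\hat a_i>0$, an index $j$ attaining the maximum has $\hat a_j\ge\hat a_i$ and $e^\#_{ij}\ge2\gamma$. Therefore
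\[
\sum_{i\ne j}\sqrt{\hat a_i\hat a_j}\,(e^\#_{ij}-\gamma)_+\ge\gamma\sum_i\hat a_i>0.
\]
Multiplying all the $\hat a_i$ by one positive continuous function, we obtain continuous $a_i(\y)\ge0$ such that
\begin{equation}\label{norm}
\sum_{i\ne j}\sqrt{a_ia_j}\,(e^\#_{ij}-\gamma)_+=\gamma,\qquad\sum_ia_i\le1,\qquad\sum_{Q\in T}\Big(\sum_{Q(y_i)=Q}\sqrt{a_i}\Big)^2\le2.
\end{equation}
The last inequality follows from the first two and \eqref{close}. For $s\in[0,1]$ and $\e\le\min\varrho$ define
\[
\e_i=\max\{\e,\ sa_i\varrho(y_i)\},\qquad z_i=(y_i,\e_i),\qquad\Phi_s(t,\y)=\sum_it_iU^\Lambda_{z_i}.
\]

\emph{Step 4: the energy along the homotopy.}
In this step $o(1)$ tends to zero with $\tau$ and $\e$, uniformly in $\y$ and $s$, once $T$ and $p$ are fixed. If $a_i=0$, then $F(z_i)=o(1)$. If $a_i>0$ and $\beta(y_i)=0$, then $F(z_i)\le f(Q(y_i))$ and $i$ is counted in \eqref{leafcost}. If $\beta(y_i)>0$, then \eqref{wall1} and the uniform continuity of $F$ give
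\[
F(z_i)\le Ca_if(Q(y_i))+C\sqrt{w(Q(y_i))\,a_i}+o(1).
\]
Summing, and using \eqref{norm} with the Cauchy--Schwarz inequality,
\[
\sum_i\big(\e_i+F(z_i)\big)\le M^{-n_0}+C\max_{\text{roots}}f+C\Big(\sum_{n(Q)\ge n_0}w(Q)\Big)^{1/2}+4\sum_{\text{roots}}b_{j_0}(Q)+o(1).
\]
We choose the parameters, in the order announced, so that this is at most $\min\{\delta,1\}/A$ and $M^{-n_0}\le\gamma/A$. Proposition \ref{uniform} yields
\[
I(\Phi_s(t,\y))\le pE+2\delta-c_0\Gamma_{1/A}(t,\z).
\]

On $\partial X_p$ we have $\Gamma_{1/A}\ge1$. We claim that $\Gamma_{1/A}\ge\gamma/2$ on all of $X_p$ when $s=1$. This is clear if some $t_i<1/2$. Otherwise it follows from the first relation in \eqref{norm}, because $e_{ij}\ge\sqrt{a_ia_j}\,e_{ij}^\#$, and $e^\#_{ij}>\gamma$ implies $|y_i-y_j|\le1/A$.

So $\Phi_s$ maps $(X_p,\partial X_p)$ to $(\{I\le pE+2\delta\},\{I\le pE-\delta\})$, and $I\circ\Phi_1\le pE-\delta$. Finally, $\|\Phi_0-\Xi_p\|\to0$ uniformly as $\e\to0$. Hence the image of $x_p$ in $H_*(\cA_p,I^{pE-\delta/2})$ is zero. By Lemma \ref{flow}(a), the map from $H_*(\cA_p,\cA_{p-1})$ to this group is an isomorphism.
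\end{proof}

It remains to prove that $b$ vanishes. Only one or two bubbles are needed for this.

\begin{lemma}\label{link}
There are $\delta,\e^*,c_1\in(0,1)$ with the following property. Let $k\in\{1,2\}$ and $h>0$, and let $\cC\subset\B^k$ be a compact set on which $\e_i\le\e^*$ and $e(\z)\le\delta$. Put $R=[1-\delta,1+\delta]^k$, $\mathbf1=(1,\dots,1)$ and
\[
\cL=\{\z\in\B^k:\max_iF(z_i)\ge h,\ e(\z)\le c_1h\}.
\]
Then there is a homotopy $\Theta_s:R\times\cC\to\R^k\times\B^k$, $s\in[0,1]$, such that $\Theta_0$ is the inclusion, and $\Theta_s(\alpha,\z)\in\{\mathbf1\}\times\cL$ implies
\begin{equation}\label{linkc}
s<1,\qquad\alpha\notin\partial R,\qquad\sum_iF(z_i)\ge c_1\big(h+e(\z)\big).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lower}, if $c_1$ is small, every $u\in\cN_k(\rho_k)$ with parameters in $\{\mathbf1\}\times\cL$ has $I(u)\ge kE+c_2h$, for a fixed $c_2>0$. Take $\eta$ from Lemma \ref{flow}(b). If $\delta$ and $\e^*$ are small, the functions $\sum\alpha_iU_i$ with $(\alpha,\z)\in R\times\cC$ lie in $\cN_k(\rho_k/2)\cap I^{kE+\eta}$.

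Multiply the vector field of the flow by a Lipschitz function of $I$ with values in $[0,1]$, equal to $0$ below $kE$ and to $1$ above $kE+c_2h/2$. By Lemma \ref{flow}, the new flow keeps these functions in $\cN_k(\rho_k)$, and brings them into $I^{kE+c_2h}$ in bounded time. We rescale that time to $1$. The ordered parameters form a covering space of the unordered ones. So the parameters of the deformed functions lift to a homotopy $\Theta_s$ which starts from the inclusion.

If $\Theta_s(\alpha,\z)\in\{\mathbf1\}\times\cL$, then $s<1$. As the energy does not increase, Lemma \ref{upper} also gives
\[
c_2h\le C\sum F(z_i)-c|\alpha-\mathbf1|^2-ce(\z).
\]
This implies the remaining assertions, after decreasing $c_1$ and $\e^*$.
\end{proof}

\begin{lemma}\label{bump}
For every cube $Q$ of large generation,
\[
f(Q)\le C\big(F_Q+(w(Q)F_Q)^{5/13}+(w(Q)^2F_Q)^{15/47}\big).
\]
\end{lemma}
\begin{proof}
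Suppose $h=f(Q)>0$, and let $z^*$ be a point where this supremum is attained. Let $\cC=\{(y,\e):y\in Q,\ \e_0\le\e\le\ell(Q)\}$. We take $\e_0$ so small that $z^*\in\cC$ and $F<c_1h$ where $\e=\e_0$.

Assume that $F<c_1h$ on the whole boundary of $\cC$. Then $z^*$ is an interior point. By Lemma \ref{link} with $k=1$, the Brouwer degree of $\Theta_s$ on the interior of $R\times\cC$, at the point $(1,z^*)$, is defined and independent of $s$. But it equals $1$ for $s=0$ and $0$ for $s=1$.

Hence $F(y,\e)\ge c_1h$ at a point of $\cC$ with $\e=\ell(Q)$ or $y\in\partial Q$. The claim follows from \eqref{harnack} and \eqref{wall2}.
\end{proof}

\begin{prop}\label{bzero}
$b(Q)=0$ for all cubes of large generation.
\end{prop}
\begin{proof}
Suppose that $b(Q_*)>0$ for some cube $Q_*$.

\emph{Step 1: a branching cube.}
Set $\nu(Q_*)=b(Q_*)$. Recursively, divide $\nu(Q)$ between two children of $Q$ with the largest values of $b$, in proportion to those values. Then $\nu\le b\le f$. The cubes with $\nu>0$ form a tree $\cB$ in which each vertex has at most two children. Let $\sigma(Q)$ be the smaller of the two parts into which $\nu(Q)$ is divided; it may be zero.

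Since $f\to0$, each $\nu(Q)$ equals the sum of $\sigma$ along the path which starts at $Q$ and always takes the larger part. Paths from different cubes of one generation are disjoint. So every tail of the series $\sum_\cB\sigma$ is at least $\nu(Q_*)$, and the series diverges. On the other hand, with $d_\cB$ the distance in the tree, the numbers
\[
w^*(Q)=4^{-n(Q)}+\sum_{Q'\in\cB}4^{-d_\cB(Q,Q')}w(Q')
\]
have a finite sum over $\cB$. Thus $\sigma(Q)\ge w^*(Q)$ for infinitely many $Q\in\cB$.

We take such a $Q$ of very large generation $n$. From now on $o(\cdot)$ refers to $n\to\infty$. Put
\[
\sigma=\sigma(Q)=o(1),\qquad r=\ell(Q),\qquad h=\sigma^{13/8},
\]
and let $Q_1,Q_2$ be the two children of $Q$ in $\cB$. Let $m$ be the least integer with $\lambda:=M^{-m}\le\sigma^8$. By the choice of $M$, $4^m\le4\sigma^{-1/200}$. Since $\sigma\ge4^{-n}$, we also have $m\le n/200+1$.

\emph{Step 2: three segments on which $F\ge h$.}
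Consider $Q$, its first $m$ ancestors, and the two paths which start at $Q_1$ and $Q_2$, always take the larger part, and end in generation $n+m$. Each of these cubes $Q'$ belongs to $\cB$ and satisfies
\[
f(Q')\ge2^{-m}\sigma\ge\tfrac14\sigma^{1.005},\qquad w(Q')\le4^m\sigma\le4\sigma^{0.995}.
\]
Lemma \ref{bump} gives
\[
F_{Q'}\ge c\min\big\{f(Q'),\ f(Q')^{13/5}w(Q')^{-1},\ f(Q')^{47/15}w(Q')^{-2}\big\}\ge c\,\sigma^{1.618}.
\]
Choose $y_1,y_2\in S^3$ in the last cubes of the two paths. By \eqref{harnack}, and since $1.618<13/8$,
\begin{equation}\label{high}
F(y_j,\e)/h\to\infty\qquad\text{uniformly for }\lambda r\le\e\le r/\lambda,\quad j=1,2.
\end{equation}
On the other hand $w(Q_j)\le4\sigma$. So \eqref{wall1} for $t\le1/M$, and $F=o(1)$ for larger $t$, give
\begin{equation}\label{low}
F(y,tr)\le o(1)\,t+C(\sigma t)^{5/8}\qquad(y\in\partial Q_1\cup\partial Q_2,\ 0<t\le1).
\end{equation}
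For $t=h$ the right side is $o(h)$, because $(\sigma h)^{5/8}=\sigma^{105/64}$. By \eqref{harnack} and \eqref{high}, $y_1$ and $y_2$ are at distance more than $hr$ from $(\partial Q_1\cup\partial Q_2)\cap S^3$. In particular $y_j\in\mathring Q_j$ and $|y_1-y_2|\ge hr$.

We now use hyperbolic polar coordinates centred at $o=(y_1,r)$. For $y\in S^3$ and $0<t\le1$, let $[y,t]$ be the point at distance $\log(1/t)$ from $o$ on the geodesic ray towards $y$. Let $\angle(y,y')$ be the angle between two such rays. The hyperbolic law of cosines gives
\begin{equation}\label{polar}
e([y,t],[y',t'])\asymp\frac{\sqrt{tt'}}{t+t'+\angle(y,y')}.
\end{equation}
Put $y_0=-y_1$. For $y,y'\in Q$, the point $[y,t]$ is at bounded hyperbolic distance from $(y,tr)$, and $\angle(y,y')\asymp|y-y'|/r$, while $\angle(y,y_0)\ge c$. For $t\ge\lambda$, the point $[y_0,t]$ is at bounded distance from $(y_1,r/t)$. Therefore
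\begin{equation}\label{tripod}
F([y_j,t])\ge h\quad(\lambda\le t\le1),\qquad\angle(y_i,y_j)\ge ch\quad(i\ne j),\qquad i,j\in\{0,1,2\}.
\end{equation}

\emph{Step 3: exchanging two bubbles.}
We define a loop $\theta\mapsto(\omega_1,t_1,\omega_2,t_2)$ in $(S^3\times[\lambda,1])^2$, $\theta\in S^1$. It consists of six moves, in which $(\omega_1,\omega_2)$ passes through
\[
(y_1,y_2)\to(y_0,y_2)\to(y_0,y_1)\to(y_2,y_1)\to(y_2,y_0)\to(y_1,y_0)\to(y_1,y_2).
\]
In each move, one point stays fixed with $t=\lambda$. For the other point, $t$ first increases from $\lambda$ to $1$. Then, with $t=1$, its direction turns along a path which keeps an angle at least $ch$ from the fixed direction. Then $t$ decreases to $\lambda$. By \eqref{tripod}, $F\ge h$ at both points $[\omega_i,t_i]$ throughout the loop.

Define a proper map $\Sigma:S^1\times\R\to\B^2$ by
\[
\Sigma(\theta,\mu)=\big([\omega_1,2^{-\mu_+}t_1],\ [\omega_2,2^{-\mu_-}t_2]\big),\qquad\mu_\pm=\max\{\pm\mu,0\}.
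\]
At least one of the two points is the same as on the loop, so it has $F\ge h$. By \eqref{polar}, $e(\Sigma)\le C\sqrt\lambda/h=o(h)$. Thus $\Sigma$ takes values in the set $\cL$ of Lemma \ref{link}, with $k=2$.

\emph{Step 4: the linking.}
Let $\psi(y)$ be the signed distance in $\R^4$ from $y$ to $\partial Q_1$. For $\z=([y,t],[y',t'])$ with $t,t'<1$ put
\[
G(\z)=\big(\psi(y),\ \log(t/t')\big)\in\R^2.
\]
With $\delta$ as in Lemma \ref{link} and $t_0<\lambda$ small, define
\begin{align*}
\cO&=\{\z:|\psi(y)|<r,\ y'\in\mathring Q_2,\ t_0<t,t'<1/2,\ e(\z)<\delta\},\\
\cC&=\{\z:y\in\partial Q_1,\ y'\in Q_2,\ t_0\le t=t'\le1/2,\ e(\z)\le\delta\}.
\end{align*}
The set $\cO$ is open, $\cC$ is compact, and the zeros of $G$ in $\overline\cO$ lie in $\cC$. We claim that
\begin{equation}\label{bdry}
F(z_1)+F(z_2)<c_1\big(h+e(\z)\big)\qquad\text{on }\cC\setminus\cO.
\end{equation}
On $\cC$ we have $e(\z)\ge ct$, by \eqref{polar}, and $F(z_i)=o(1)$. This proves \eqref{bdry} where $t=1/2$ or $e(\z)=\delta$. It holds where $t=t_0$ if $t_0$ is small enough. In the remaining case $y'\in\partial Q_2$, so \eqref{low} applies to both points. Young's inequality gives
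\[
F(z_1)+F(z_2)\le o(1)\,t+C(\sigma t)^{5/8}\le c_1e(\z)+C\sigma^{5/3},
\]
and $\sigma^{5/3}=o(h)$. This proves the claim.

Take the homotopy $\Theta_s$ of Lemma \ref{link} for $\cC$. By Tietze's theorem, extend it to $R\times\overline\cO$ with values in $\R^{10}$, keeping $\Theta_0$ equal to the inclusion. On the oriented twelve-dimensional manifold $\mathring R\times\cO\times S^1\times\R$ consider
\[
\Psi_s(\alpha,\z,\theta,\mu)=\big(\Theta_s(\alpha,\z)-(\mathbf1,\Sigma(\theta,\mu)),\ G(\z)\big)\in\R^{12}.
\]
Every zero has $\z\in\cC$. By \eqref{linkc}, \eqref{bdry} and the properness of $\Sigma$, the zeros of all the $\Psi_s$ form a compact set, and $\Psi_1$ has none. Hence $\Psi_0$ has degree zero. Since $\Psi_0=(\alpha-\mathbf1,\ \z-\Sigma,\ G(\z))$, it follows that $G\circ\Sigma$ has degree zero on $\Sigma^{-1}(\cO)$.

We compute this degree directly. At a zero we have $\omega_1\in\partial Q_1$, so the first direction is turning. Then $\omega_2\in\{y_0,y_1,y_2\}\cap Q_2=\{y_2\}$. So $\theta$ lies in the open interval $\Upsilon$ of the first move during which $\omega_1$ turns from $y_1$ to $y_0$, and $\mu>0$. On $\Upsilon\times(0,\infty)$,
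\[
G\circ\Sigma(\theta,\mu)=\big(\psi(\omega_1(\theta)),\ \log(2^{-\mu}/\lambda)\big),
\]
and all the zeros of this map lie in $\Sigma^{-1}(\cO)$. As $\psi(y_1)$ and $\psi(y_0)$ have opposite signs, the degree is $\pm1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Under $(N)$, Propositions \ref{bzero} and \ref{kill} give $x_p=0$ for some $p$, contrary to Proposition \ref{nonzero}. Hence $I$ has a nonzero critical point. By Lemma \ref{pos} and stereographic projection, it yields a positive solution of $(SP)$. Theorem \ref{T2} is the case $K=0$.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{AG} A. Abrams, R. Ghrist, Finding topology in a factory: configuration spaces, \emph{Amer. Math. Monthly} 109 (2002), 140--150.
\bibitem{AFM} C.O. Alves, G.M. Figueiredo, R. Molle, Multiple positive bound state solutions of a critical Choquard equation, arXiv:1812.04875.
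\bibitem{B} A. Bahri, \emph{Critical Points at Infinity in Some Variational Problems}, Pitman Research Notes in Mathematics 182, Longman, 1989.
\bibitem{BB} A. Bahri, H. Brezis, Non-linear elliptic equations on Riemannian manifolds with the Sobolev critical exponent, in \emph{Topics in Geometry}, Birkh\"auser, 1996, 1--100.
\bibitem{BC88} A. Bahri, J.-M. Coron, On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain, \emph{Comm. Pure Appl. Math.} 41 (1988), 253--294.
\bibitem{BC91} A. Bahri, J.-M. Coron, The scalar-curvature problem on the standard three-dimensional sphere, \emph{J. Funct. Anal.} 95 (1991), 106--172.
\bibitem{BeC} V. Benci, G. Cerami, Existence of positive solutions of the equation $-\Delta u+a(x)u=u^{(N+2)/(N-2)}$ in $\R^N$, \emph{J. Funct. Anal.} 88 (1990), 90--117.
\bibitem{BF} V. Benci, D. Fortunato, An eigenvalue problem for the Schr\"odinger--Maxwell equations, \emph{Topol. Methods Nonlinear Anal.} 11 (1998), 283--293.
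\bibitem{CM} G. Cerami, R. Molle, Multiple positive bound states for critical Schr\"odinger--Poisson systems, \emph{ESAIM Control Optim. Calc. Var.} 25 (2019); arXiv:1802.02539.
\bibitem{ChM} H. Chen, L. Ma, Positive solutions of Yamabe-type equations with general potentials, arXiv:2610.34417.
\bibitem{CWY} W. Chen, J. Wei, S. Yan, Infinitely many solutions for the Schr\"odinger equations in $\R^N$ with critical growth, \emph{J. Differential Equations} 252 (2012), 2425--2447.
\bibitem{DHR} O. Druet, E. Hebey, F. Robert, \emph{Blow-up Theory for Elliptic PDEs in Riemannian Geometry}, Princeton University Press, 2004.
\bibitem{GLMY} F. Gao, H. Liu, V. Moroz, M. Yang, High energy positive solutions for a coupled Hartree system with Hardy--Littlewood--Sobolev critical exponents, arXiv:2009.03102.
\bibitem{PWY} S. Peng, C. Wang, S. Yan, Construction of solutions via local Pohozaev identities, \emph{J. Funct. Anal.} 274 (2018), 2606--2633.
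\bibitem{S} M. Struwe, A global compactness result for elliptic boundary value problems involving limiting nonlinearities, \emph{Math. Z.} 187 (1984), 511--517.
\end{thebibliography}}

\end{document}
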